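# The Hölder exponent for fully nonlinear parabolic equations in two space variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solutions of fully nonlinear uniformly parabolic equations in two space variables have Hölder continuous second derivatives. The best Hölder exponent is shown to be $\exp\bigl(-(1+o(1))K/(2e)\bigr)$ as the ellipticity ratio $K$ tends to infinity.

## 1. Introduction

In the plane, uniform ellipticity alone controls the second derivatives of solutions of a fully nonlinear equation. Let $F$ be a function on symmetric $2\times2$ matrices with
$$\lambda\operatorname{tr}N\le F(M+N)-F(M)\le\Lambda\operatorname{tr}N\qquad(N\ge0),\tag{1}$$
and put $K=\Lambda/\lambda$. The elliptic estimate goes back to Nirenberg [N]. The following form combines the explicit exponent in [G2, Theorem 5.1] with the perturbation theorem [CC, Theorem 8.1].

**Theorem 1.** *If $F(D^2w)=g$ in $B_1\subset\mathbb R^2$ and $0<\alpha<1/K$, then*
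$$|w|_{C^{2,\alpha}(B_{1/2})}\le C(\lambda,\Lambda,\alpha)\bigl(\sup|w|+|F(0)|+|g|_{C^{0,\alpha}(B_1)}\bigr).$$

The parabolic counterpart is due to Andrews [A, Theorem 5]. For viscosity solutions see Silvestre [Si, Proposition 1.5] and Goffi [G1]. The notation is explained in Section 2.1.

**Theorem 2.** *There are $\alpha>0$ and $C$, depending on $\lambda$ and $\Lambda$, such that every viscosity solution of $u_t=F(D^2u)$ in $Q_1\subset\mathbb R^2\times\mathbb R$ is classical and satisfies*
$$|u|_{P^{2,\alpha}(Q_{1/2})}\le C\bigl(\sup_{Q_1}|u|+|F(0)|\bigr).\tag{2}$$

Let $\alpha_*(K)$ be the supremum of the exponents $\alpha<1$ for which (2) holds for all such $F$ and $u$. The known proofs take their exponent from the Krylov–Safonov estimate [KS] for the linear equation satisfied by $u_t$. Sen [Se] has recently quantified that estimate. In the plane the weak Harnack exponent obtained there is of order $K^{-2}$, which corresponds to a Hölder exponent of the form $\exp(-CK^2)$. Silvestre [Si] showed that for linear equations with measurable coefficients the exponent can be arbitrarily small.

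In this paper I determine the exact exponential rate of $\alpha_*$.

**Theorem 3.** *The optimal exponent satisfies*
$$\lim_{K\to\infty}\frac1K\log\frac1{\alpha_*(K)}=\frac1{2e}.$$
*Moreover $\alpha_*(K)\le CK^3e^{-K/(2e)}$ for an absolute constant $C$.*

In particular the polynomial bound of Theorem 1 has no parabolic analogue. I do not determine the remaining factor $e^{o(K)}$.

The same exponents are available for the general equations of [A].

**Theorem 4.** *Let $u$ be a classical solution of $u_t=F(D^2u,Du,u,x,t)$ in $\Omega\times(0,T]$, where $\Omega\subset\mathbb R^2$ and $F$ is Lipschitz and satisfies (1) in its first argument. Then for $0<\alpha<\alpha_*(K)$, $\Omega'\subset\subset\Omega$ and $\tau\in(0,T)$,*
$$[u]_{P^{2,\alpha}(\Omega'\times[\tau,T])}\le C,$$
*where $C$ depends on $\alpha$, $\lambda$, $\Lambda$, $\operatorname{Lip}F$, $d(\Omega',\partial\Omega)$, $\tau$ and $\sup(|D^2u|+|Du|+|u_t|)$.*

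The main work is the following replacement for the Krylov–Safonov estimate.

**Theorem 5.** *For each $J'>1/(2e)$ there are $R>1$ and $K_0$ such that, if $\Lambda=1$, $K\ge K_0$ and $u_t=F(D^2u)$ in $Q_R$, then*
$$\operatorname{osc}_{Q_1}u_t\le(1-e^{-J'K})\operatorname{osc}_{Q_R}u_t.$$

The proof uses the fact that *every* time increment of $u$ solves a linear parabolic equation. Section 3 shows that a lower bound for increments passes to $u_t$ with loss $e^{-o(K)}$. In Section 4 I let $K\to\infty$ and show that the regions where $u_t$ is nearly extremal are separated by convex fronts.

The constant can be read off from a circular front $|x|^2=y^2|t|$. The exponential rates for crossing it from inside and from outside are $y^2/4$ and $\int_y^{\sqrt2}(1/s-s/2)\,ds$. Both equal $1/(2e)$ when $y^2=2/e$. Section 5 treats the second derivatives, and Section 6 constructs a solution with this front.

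Several of the tools have antecedents. Time increments are used systematically in [CK], and the penalisation in Section 3.1 is modelled on [IL]. The use of connected level sets in the plane goes back to Serrin [Sr]. The logarithmic limit in Section 4 follows [EI] and [BP]. The example uses the tangential diffusion of Silvestre's radial linear example; self-similar solutions of fully nonlinear equations were used earlier in [CS] to disprove $C^{2,1}$ regularity.

## 2. Some background results

### 2.1 Function spaces and normalisation

Write $Q_r=\bar B_r\times[-r^2,0]$. The space $P^{0,\alpha}$ consists of the functions which are $\alpha$-Hölder for the distance $|x-y|+|t-s|^{1/2}$. The seminorm $[u]_{P^{2,\alpha}}$ is the sum of the $P^{0,\alpha}$ seminorms of $D^2u$ and $u_t$ and the $\frac{1+\alpha}2$-Hölder seminorm of $Du$ in time. The norm also includes the suprema of $|u|$, $|Du|$, $|D^2u|$ and $|u_t|$.

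Until Section 6, time is scaled so that $\Lambda=1$ and $\lambda=1/K$. Put
$$\mathcal P(N)=\min\{\operatorname{tr}(AN):K^{-1}\mathrm{Id}\le A\le\mathrm{Id}\}.$$
A *supersolution* is a classical solution of $f_t\ge\mathcal P(D^2f)$. Let
$$\delta_hu(x,t)=h^{-1}\bigl(u(x,t)-u(x,t-h)\bigr).$$
If $u_t=F(D^2u)$, then $\pm\delta_hu$ are supersolutions by (1). Call $u$ *admissible* if $u_t\ge0$ and every $\delta_hu$ is a supersolution.

### 2.2 The Krylov–Tso maximum principle

I will need the parabolic Aleksandrov estimate in the following form [T].

**Theorem 6.** *Suppose $z_t-\operatorname{tr}(AD^2z)\le1$ in $Q_\rho$, with $A(x,t)\ge K^{-1}\mathrm{Id}$, and $z\le0$ on the parabolic boundary. Then $(\max z^+)^3\le CK^2\rho^2|\{z>0\}|$, with $C$ absolute.*

### 2.3 A barrier on a rectangle

For $d,T>0$ put $l=2d+2T/d$ and
$$\mathcal R(d,T)=\{|x_1|\le l,\ |x_2|\le\pi d/2\}.$$
The *axis* of this rectangle is the $x_1$-axis; rotated copies will be used freely. For $0\le\tau\le T$ let
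$$\psi(x,\tau)=e^{-\sigma}\cos(x_2/d)-2e^{\sigma-l/d}\cosh(x_1/d)-\varepsilon_0(T-\tau),\qquad\sigma=(T-\tau)/d^2.$$
Then $\psi<1$, and $\psi<0$ on $\partial\mathcal R$. For small $\varepsilon_0>0$ we have $\psi(0,0)>\frac12e^{-T/d^2}$. Since $D^2\psi\le0$ and $\psi_\tau+\Delta\psi=\varepsilon_0$,
$$\psi_\tau+\operatorname{tr}(AD^2\psi)>0\qquad(0\le A\le\mathrm{Id}).\tag{3}$$

**Lemma 7.** *Let $f\ge0$ be a supersolution on $\mathcal R(d,T)\times[-T,0]$ with $f(0,0)\le\frac12e^{-T/d^2}$. Then there is a continuous $\gamma:[0,T]\to\mathcal R$ with $\gamma(0)=0$ and $f(\gamma(\tau),-\tau)<1$.*

*Proof.* Let $E$ be the set of points $(x,\tau)$ reached from $(0,0)$ by a path, parametrised by $\tau$, along which $f(x,-\tau)<\psi(x,\tau)$. The minimum of $f(x,-\tau)-\psi(x,\tau)$ on $\bar E$ is negative, so it occurs over the interior of $\mathcal R$. All nearby points with larger $\tau$ belong to $E$. By (3) the minimum must therefore occur at $\tau=T$, and the minimum point itself belongs to $E$. ∎

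## 3. Increments in time

The aim of this section is the following estimate.

**Theorem 8.** *For each $\varepsilon>0$ there are $R$ and $K_0$ such that, if $K\ge K_0$ and $u$ is admissible on $Q_{2R}$, then*
$$u_t(0,0)\ge e^{-\varepsilon K}\min_{Q_R}\delta_1u.$$

### 3.1 Short increments

**Lemma 9.** *There is an absolute $c_*>0$ such that, if $u$ is admissible on $Q_2$ and $H\le c_*K^{-4}$, then $u_t(0,0)\ge\frac18\min_{Q_1}\delta_Hu$.*

*Proof.* Suppose that $\delta_Hu\ge1$ on $Q_1$ but $u_t(0,0)<1/8$. With $\kappa=1/(16H)$, consider
$$\Psi(x,t,h)=\delta_hu+\varepsilon/h+|x|^2-t-\kappa h\qquad\text{on }Q_1\times(0,2H].$$
For small $\varepsilon>0$ this attains a minimum $m<1/8$, at $(x_0,t_0,h)$ say. Since $u_t\ge0$, we have $\delta_ku\ge1/2$ for $k\in[H,2H]$. Hence $h<H$ and $|x_0|^2-t_0<1/4$.

Put $\rho^2=h/2$, and on $(x_0,t_0)+Q_\rho$ let
$$z=\rho^2-|x-x_0|^2+t-t_0-\bigl(\Psi(x,t,h)-m\bigr).$$
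If $A$ realises $\mathcal P(D^2\delta_hu)$, then $z_t-\operatorname{tr}(AD^2z)\le10$. Theorem 6 gives $|\{z>0\}|\ge cK^{-2}\rho^4$. So there are points $(x,t_1)$ and $(x,t_2)$ where $z>0$, with $d=t_2-t_1\in[cK^{-2}h,h/2]$.

The function $G(t,k)=k(\Psi(x,t,k)-m)$ is nonnegative, and $G(t_i,h)\le h^2$. The values of $u$ cancel in the identity
$$G(t_2,h+d)+G(t_1,h-d)=G(t_2,h)+G(t_1,h)-(1+2\kappa)d^2.$$
Thus $\kappa d^2\le h^2$, and $\kappa\le CK^4$. This is false if $c_*$ is small. ∎

### 3.2 A crossing lemma

**Lemma 10.** *Let $w\ge K^{-1/2}$, $L=16(w+\sqrt w)$ and $\beta=2048K(w+w^2)$. Let $f_1,f_2\ge0$ be supersolutions on $\bar B_L\times[-1,0]$ with $f_1(0,0)\le\varepsilon$ and $f_2(y,0)\le\varepsilon$, where $|y|\le w$ and $\varepsilon>0$. Then there are $x\in\bar B_L$ and $t_1,t_2\in[-1,0]$ with $f_i(x,t_i)<e^\beta\varepsilon$ for $i=1,2$.*

*Proof.* Normalise so that $\varepsilon=e^{-\beta}$, and put
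$$m_i(x)=\min_{-1\le t\le0}e^{-\beta t}\bigl(f_i(x,t)+e^{-\beta}\bigr).$$
Then $m_1(0),m_2(y)\le2e^{-\beta}$. It suffices to show that $\{m_1<1\}$ and $\{m_2<1\}$ meet. Suppose they do not.

Where $m_i<1$, the minimum is attained at some $t>-1$, and there $\partial_tf_i\le\beta(f_i+e^{-\beta})$. This gives the following comparison principle.

$(*)$ The function $m_i-\chi$ has no negative interior local minimum at a point where $m_i<1$ and $\mathcal P(D^2\chi)\ge\beta\chi$.

Fix a unit vector $\xi$, and let $U$ be the component of $\{m_2<1\}$ containing $y$. I claim that $U$ meets $\{x\cdot\xi>w\}$. Put
$$g=x\cdot\xi-w-4w|x|^2/L^2,\qquad k=\beta/(6w),\qquad\chi=e^{kg}-e^{-4kw}.$$
Since $|Dg|\ge1/2$, we have $\mathcal P(D^2\chi)\ge e^{kg}(k^2/(4K)-k)\ge\beta\chi$. If the claim fails, then $\chi<1$ on $\bar U$ and $\chi\le0$ on $\bar U\cap\partial B_L$. But $g(y)\ge-3w$, so $\chi(y)\ge e^{-\beta/2}-e^{-2\beta/3}>m_2(y)$. This contradicts $(*)$.

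Next, the component of $\{m_1<1,\ x\cdot\xi<w\}$ containing $0$ reaches $\partial B_L$. Otherwise $(*)$ is contradicted on that component by
$$\chi=\frac{\sinh k(w-x\cdot\xi)}{\sinh k(w+L)},\qquad k=\sqrt{K\beta},$$
since $\chi(0)\ge\frac12e^{-kL}\ge\frac12e^{-\beta/2}>m_1(0)$.

It follows that $0$ is joined to infinity by a path which avoids the path-connected set $U_\xi=U\cup\{x\cdot\xi>w\}$. So no loop in $U_\xi$ winds around $0$. Fix an argument of $y$ and continue it within $U_\xi$ to the point $2w\xi$. This defines an argument of $\xi$. It depends continuously on $\xi$, because a point of $U$ with $x\cdot\xi>w$ serves for all nearby $\xi$. There is no continuous argument on the circle, so this is a contradiction. ∎

### 3.3 Returns of a sublevel set

**Lemma 11.** *There is an absolute $w_0>0$ with the following property. Let $w\le w_0$, and let $f\ge0$ be a supersolution on $Q_{w^{-6}}$ with $f(0,0)\le\exp(-w^{-7})$. Then $\{f<1\}$ contains points $(x,t)$ and $(y,s)$ with $|x-y|\le10w$ and $2\le t-s\le6$.*

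*Proof.* Suppose there are no such points. Put $\ell=50/w$, $R_1=300\ell^2/w$ and $T=2R_1/w+4$. Apply Lemma 7 to $10f$ with $d=w/2$. This is possible for small $w$, since $T/d^2=O(w^{-6})$ and the rectangle has length $O(w^{-5})$. For each line through $0$ we obtain a path $\gamma$ on $[0,T]$, within distance $w$ of the line, along which $f<1/10$.

Let $\xi$ be a unit vector along the line and put $p_\xi=\gamma\cdot\xi$. By assumption $|p_\xi(\tau')-p_\xi(\tau)|>w$ when $2\le\tau'-\tau\le6$. These pairs form a connected set. After replacing $\xi$ by $-\xi$ if necessary, it follows that
$$p_\xi(\tau')-p_\xi(\tau)>w\lfloor(\tau'-\tau)/2\rfloor\qquad(\tau'-\tau\ge2).\tag{4}$$
Let $E$ be the set of $\xi$ for which such a path exists, and fix one, $\gamma_\xi$, for each $\xi\in E$. Then $E\cup(-E)$ is the whole circle.

There is a disc $\Delta=B_{10\ell}(x_0)\subset B_{R_1}$ such that each $x\in\Delta$ has some $\xi(x)\in E$ with $|x-|x|\xi(x)|\le w$. To see this, put $\delta=w/(10\ell)$. If $E$ is $\delta$-dense in the circle, take $x_0=0$. Otherwise $E$ contains all unit vectors within $\delta$ of some $\xi_0$, and we take $x_0=20\ell\xi_0/\delta$.

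Let $\vartheta(x)\le T-2$ be the first time at which $p_{\xi(x)}=|x|$. Thus $f(\cdot,-\vartheta(x))<1/10$ at a point within $2w$ of $x$. I claim that
$$|\vartheta(x)-\vartheta(x')|\le2\qquad\text{if }|x-x'|\le w.\tag{5}$$
Write $\xi=\xi(x)$ and $\xi'=\xi(x')$, so that $|x||\xi-\xi'|\le4w$. The inequality $p_{\xi'}(\tau+2)>p_\xi(\tau)+w$ holds at $\tau=0$. If equality held at some $\tau\le\vartheta(x)$, then $0<p_\xi(\tau)\le|x|$ by (4). This would give $|\gamma_{\xi'}(\tau+2)-\gamma_\xi(\tau)|\le7w$, which is excluded. Hence $p_{\xi'}(\vartheta(x)+2)>|x'|$, and (5) follows by symmetry.

Now start from the point $\gamma_{\xi(x_0)}(\vartheta(x_0))$ at time $-\vartheta(x_0)$, and apply Lemma 7 with the rectangle $\mathcal R(\ell,\ell^2)$. This gives a path $\eta:[0,\ell^2]\to\Delta$ along which $f<1$. By assumption the quantity
$$\vartheta(x_0)+\tau-\vartheta(\eta(\tau))$$
never lies in $[2,6]$. By (5) it is initially at most $4$, and it changes by at most $3$ over each step of a fine partition. So it is always less than $2$. Using (5) again, $\ell^2<2+2(20\ell/w+1)$, which is false. ∎

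### 3.4 Proof of Theorem 8

Decrease $w_0$ if necessary, and let $K^{-1/8}\le w\le w_0$ and $r=w^{-6}\sqrt H$. I claim that if $u$ is admissible on $Q_{2r}$, then
$$\delta_{7H/8}u(0,0)\ge e^{-CwK}\min_{Q_r}\delta_Hu.\tag{6}$$
Scale so that $H=8$ and the minimum is $1$. Put $W=7\delta_7u$, and let $\beta\le CwK$ be the constant of Lemma 10 for the distance $10w$.

Suppose $W(0,0)\le\exp(-\beta-w^{-7})$. Apply Lemma 11 to $e^\beta W$, and then Lemma 10 to two time translates of $W$. This gives $z$, $t_1$ and $t_2$ with $W(z,t_i)<1$ and $1\le t_2-t_1\le7$. Since $u_t\ge0$,
$$8\le u(z,t_2)-u(z,t_2-8)\le W(z,t_1)+W(z,t_2)<2,$$
which is absurd. As $w^{-7}\le wK$, this proves (6).

Now fix a small $w$, and put
$$H_j=(7/8)^j,\qquad w_j=\max\{wH_j^{1/24},K^{-1/8}\},\qquad R_j=1+w^{-6}\sum_{i\ge j}H_i^{1/4}.$$
Since $w_j^{-6}\sqrt{H_j}\le R_j-R_{j+1}$, the numbers $\sigma_j=\min_{Q_{R_j}}\delta_{H_j}u$ satisfy $\sigma_{j+1}\ge e^{-Cw_jK}\sigma_j$. After $O(\log K)$ steps Lemma 9 applies, and gives
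$$u_t(0,0)\ge\tfrac18\exp\bigl(-CK(w+K^{-1/8}\log K)\bigr)\sigma_0.$$
Choose $w$ small, $R=R_0$, and then $K$ large. ∎

## 4. Oscillation of the time derivative

Suppose Theorem 5 fails for some $J'>1/(2e)$. After normalising we obtain $K_n\to\infty$, $R_n\to\infty$, and functions $u_n^1$ and $u_n^2=t-u_n^1$, both admissible on $Q_{R_n}$ with $K=K_n$, such that
$$\min_{Q_1}\partial_tu_n^i\le e^{-J'K_n}\qquad(i=1,2).\tag{7}$$
Only these properties will be used. I refer to the index $i$ as the *phase*. Fix
$$1/(2e)<c_0<c_1<J<J'.$$

### 4.1 The logarithmic limit

A *window* over $x\in\mathbb R^2$ is a pair $(x,I)$ with $I=[a,b]$ and $0\le a<b$. The interval is measured in the backward time $s=-t$, and "later" refers to $s$. Two intervals *overlap* if they share an interior point. Put
$$\Phi_n^i(x,[a,b])=-K_n^{-1}\log\bigl(u_n^i(x,-a)-u_n^i(x,-b)+e^{-JK_n}\bigr).$$
Pass to a subsequence along which both $-\Phi_n^i$ $\Gamma$-converge. This gives upper semicontinuous functions $\Phi^i$ with values in $[0,J]$ such that
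$$\limsup\Phi_n^i(x_n,I_n)\le\Phi^i(x,I)\qquad\text{whenever }(x_n,I_n)\to(x,I).$$
For each $(x,I)$ there is such a sequence along which $\Phi_n^i(x_n,I_n)\to\Phi^i(x,I)$.

Call $\Phi^i(x,I)$ the *level* of the window in phase $i$, and call the window *full* if its level is $J$. Shrinking $I$ does not lower the level. By (7) and Theorem 8, each phase has a full window.

**Lemma 12.**

(a) *If $I$ and $I'$ overlap, then $\Phi^i(x,I\cup I')\ge\min\{\Phi^i(x,I),\Phi^i(x,I')\}$.*

(b) *If $\Phi^1(x,I)\ge c>0$ and $\Phi^2(x',I')\ge c$, then $|I\cap I'|\le C(c)|x-x'|^2$.*

*Proof.* Take sequences realising the two levels. Apply Lemma 10, rescaled to a time interval of length $\eta$, to the corresponding increments. If the base points are less than $w\sqrt\eta$ apart, this moves both windows to a common point within distance $L\sqrt\eta$. Each interval is shifted by at most $\eta$, and the smaller level drops by at most $2048(w+w^2)+o(1)$.

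For (a), the increment over the union is at most the sum of the two increments. Let $n\to\infty$, and then $w,\eta\to0$.

For (b), take $\eta=|I\cap I'|/3$ and fix $w$ with $2048(w+w^2)<c$. If $|x-x'|<w\sqrt\eta$, the increments of both phases over a common interval of length $\eta$ tend to zero. This is impossible, because their sum is $\eta$. ∎

Call a phase *short* if, for some $M$, all its windows of level at least $c_1$ satisfy
$$b\le M(1+a+|x|^2).\tag{8}$$
We may assume that one of the following holds.

- **Case I.** Both phases are short.
- **Case II.** Phase 1 is short, and $\Phi^2(0,I)\ge c_1$ for every $I$.

Indeed, suppose that phase 2, say, is not short. Choose windows $(x_k,[a_k,b_k])$ of level at least $c_1$, and numbers $\rho_k$ with $1+a_k+|x_k|^2\ll\rho_k^2\ll b_k$. If $n_k$ grows fast enough, the functions $\rho_k^{-2}u^i_{n_k}(\rho_kx,\rho_k^2t)$ again satisfy our hypotheses. Their limit has $\Phi^2(0,I)\ge c_1$ for every $I$. Phase 1 is then short by Lemma 12(b).

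### 4.2 Profiles

Let $\Omega$ be open. An upper semicontinuous $\phi:\Omega\times[0,\infty)\to[0,J]$ is a *profile* if it has the following property. Whenever $\varphi$ is smooth, $\phi(x_0,s_0)>0$, and $\phi-\varphi$ has a local maximum at $(x_0,s_0)$ relative to $\{s\ge s_0\}$, there is a matrix $A$ such that at this point
$$0\le A\le\mathrm{Id},\qquad A\,D\varphi=0,\qquad\varphi_s\ge|D\varphi|^2-\operatorname{tr}(AD^2\varphi).\tag{9}$$

For each $H>0$, the function $\Phi^i(x,[s,s+H])$ is a profile. To check this, make the maximum strict and let $(x_n,[s_n,s_n+H_n])$ realise its value. Put $\phi_n(x,s)=\Phi^i_n(x,[s,s+H_n])$. Then $\phi_n-\varphi$ has local maxima relative to $\{s\ge s_n\}$ at points tending to $(x_0,s_0)$. Since $e^{-K_n\phi_n}$ is a supersolution in $t=-s$, at these points
$$\varphi_s\ge K_nA_nD\varphi\cdot D\varphi-\operatorname{tr}(A_nD^2\varphi),\qquad K_n^{-1}\mathrm{Id}\le A_n\le\mathrm{Id}.$$
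Any limit $A$ of the $A_n$ satisfies (9).

**Lemma 13.** *Let $\phi$ be a profile.*

(a) *Suppose $x_0+\tau v+\mathcal R(d,T)\subset\Omega$ for $0\le\tau\le T$, and $|v|^2T/4<\phi(x_0,s_0)$. Then some $x\in x_0+Tv+\mathcal R(d,T)$ satisfies*
$$\phi(x,s_0+T)\ge\phi(x_0,s_0)-|v|^2T/4.$$

(b) *Let $\ell\subset\Omega$ be a line or an open segment, and let $c>0$. Then the set $Z=\{(x,s):x\in\ell,\ s\ge s_1,\ \phi\ge c\}$ has no nonempty compact relatively open subset.*

*Proof.* With $\tau=s-s_0$ and $\psi$ as in Section 2.3, put
$$\varphi=-|v|^2\tau/4-\varepsilon\log\psi(x-x_0-\tau v,\tau)$$
where $\psi>0$. Then $\varphi_s\le|D\varphi|^2-\varepsilon\psi_\tau/\psi$. If $AD\varphi=0$, then also $\operatorname{tr}(AD^2\varphi)=-\varepsilon\operatorname{tr}(AD^2\psi)/\psi$. So (9) is incompatible with (3). For small $\varepsilon$ the maximum of $\phi-\varphi$ therefore occurs at $\tau=T$. Letting $\varepsilon\to0$ proves (a).

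For (b), enclose such a subset in an open set $N\subset\subset\ell\times\mathbb R$ whose boundary misses $Z$. Take $(x_0,s_0)$ in the subset, $v=0$, the axis along $\ell$, and $T$ greater than the height of $N$. For small $d$ we have $\phi\le c-\eta<c$ at the points of the rectangle whose projection lies in $\partial N$. Maximise $\phi-\varphi$ over the points whose projection lies in $\bar N$. For small $\varepsilon$ this gives a local maximum with $\tau<T$, which is impossible. ∎

### 4.3 Sheets over rays

In Sections 4.3 and 4.4 I fix a short phase and drop its index. By Lemma 12(a) and (8), each full window lies in a unique maximal full window over the same point.

A *sheet* over a set $E$ assigns to each $x\in E$ a maximal full window $I(x)=[a(x),b(x)]$. It is required that $b$ and $-a$ be upper semicontinuous, and that $b-a\ge h$ for some $h>0$. These conditions give the following absorption property.

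**(A)** If $y\in E$ is close enough to $x$, then every interval with endpoints within $h/4$ of those of $I(x)$ overlaps $I(y)$. If that interval is full over $y$, it is contained in $I(y)$.

Order intervals by their right endpoint, breaking ties by length.

**Lemma 14.** *The greatest window of a sheet over a closed segment occurs at an endpoint of the segment.*

*Proof.* By semicontinuity there is a greatest window $I_*=[a_*,b_*]$, and it occurs on a compact set $P$. Suppose $P$ contains neither endpoint. By (A), a full translate $I_*+\tau$ over a point near $P$, with $\tau\ge0$ small, must have $\tau=0$ and lie over $P$. This contradicts Lemma 13(b) for the profile $\Phi(x,[s,s+|I_*|])$, with $c=J$ and $s_1=a_*$. ∎

Let $(p,I_0)$ be a maximal full window, of length $h$. Call a unit vector $\xi$ *good* at $(p,I_0)$ if there is an unbounded continuous path $(r,\tau)$ from $(0,0)$, nondecreasing in both coordinates, along which $(p+r\xi,I_0+\tau)$ is full. Such paths, parametrised by $r+\tau$, form a compact family. So the set of good vectors is closed.

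By Lemma 12(a) and (8), a path covers an interval $0\le r<r_*$ with $0<r_*\le\infty$, and its windows over each $r$ lie in a single maximal window $I(r)$. These form a sheet, because a limit of the $I(r_n)$ is full and contains a window of the path. Since $I(r)\ge I_0$, Lemma 14 shows that $I(r)$ is nondecreasing.

**Lemma 15.**

(a) *For every $\xi$, either $\xi$ or $-\xi$ is good.*

(b) *If $\xi$ is good, any sheet over $\{p+r\xi:0\le r\le r_1\}$ which starts with $I_0$ agrees with the sheet of the path. In particular $r_1<r_*$.*

*Proof.* (a) Parametrise the line by $r$, and put $r_0=0$. Suppose given a maximal full window $I_k=[a_k,b_k]$ over $r_k$, of length at least $h$. Let $E$ be the closed set over which some $I_k+\tau$ with $0\le\tau\le h/4$ is full. These translates all contain $[a_k+h/4,b_k]$, so the maximal windows containing them form a sheet over $E$.

Suppose the component of $r_k$ in $E$ were bounded, with $b<b_k+h/4$ on it. Then a slightly larger interval would have endpoints outside $E$, and $I_k+h/4$ would be nowhere full over it. This contradicts Lemma 13(b).

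So either $E$ contains a half-line from $r_k$, and we stop, or $E$ contains a segment from $r_k$ to a first point $r_{k+1}$ where $b\ge b_k+h/4$. In the second case repeat the construction at $r_{k+1}$. The direction never reverses, since otherwise (A) would give $b\ge b_{k+1}$ just before $r_{k+1}$.

We obtain a sheet on one side of $p$ with $b\ge b_0$ and lengths at least $h$. Either it covers a half-line or $b$ is unbounded. It is nondecreasing by Lemma 14. The graph of $\tau=b(r)-b_0$, with its jumps filled in, is the required path.

(b) First I show that for each $r<r_*$ there are full windows over all $r'$ slightly greater than $r$, tending to $I(r)$ as $r'\downarrow r$. If $I(r)=I_0$ this follows from semicontinuity, since all lengths are at least $h$.

Otherwise let $[r_-,r]$ be the largest interval ending at $r$ on which the sheet equals $I(r)$. It is closed by semicontinuity and monotonicity, and $r_->0$. Suppose $-\xi$ were good at $(p+r\xi,I(r))$. By maximality its path has $\tau=0$ over $[r_-,r]$. Then (A) gives windows of the sheet at least as great as $I(r)$ just before $r_-$, which is impossible. So $\xi$ is good there by (a), and its path supplies the required windows.

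By (A), two sheets as in (b) which agree at $r$ therefore agree slightly beyond $r$. If they agree on $[0,r)$, then their windows stay bounded, so $r<r_*$. Both contain a common limit window over $r$, so they agree at $r$. ∎

### 4.4 Sheets over sectors and half-planes

For a sheet over an open set, define
$$\phi^+(x,s)=\Phi\bigl(x,[a(x),\max\{b(x),s\}]\bigr),\qquad\phi^-(x,s)=\Phi\bigl(x,[\min\{a(x),s\},b(x)]\bigr).$$
By Lemma 12(a), $\phi^+(x,s)$ is the highest level of a window which overlaps $I(x)$ and ends at or after $s$. It follows that $\phi^+$ is upper semicontinuous. If $I'$ is the interval defining $\phi^+(x_0,s_0)$, then (A) gives
$$\phi^+(x,s)\ge\Phi(x,I'+s-s_0)$$
for $(x,s)$ near $(x_0,s_0)$ with $s\ge s_0$, with equality at $(x_0,s_0)$. Hence $\phi^+$ is a profile. The same argument, with windows beginning at or before $s$, shows that $\phi^-$ is a profile.

**Lemma 16.** *If all vectors in an open arc of length at most $\pi$ are good at $(p,I_0)$, then their sheets form a sheet over the whole corresponding open sector $\Sigma$.*

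*Proof.* Let $\Omega\subset\Sigma$ be the set they cover. A limit of paths is a path, and by Lemma 15(b) all paths in one direction have the same sheet. It follows that $\Omega$ is open, that the windows form a sheet over $\Omega$, and that $b\to\infty$ at $\Sigma\cap\partial\Omega$. Since $\Omega$ meets each ray in an initial segment, it is connected.

The pairs of points of $\Omega$ whose joining segment lies in $\Omega$ form an open set. This set is also closed in $\Omega\times\Omega$, because Lemma 14 bounds $b$ on the segments. So $\Omega$ is convex.

Suppose $q\in\Sigma\cap\partial\Omega$. By (8), $\phi^-<c_1$ near $\Sigma\cap\partial\Omega$, locally uniformly in $s$. So $(\phi^--c_1)^+$, extended by zero, is a profile on $\Sigma$. Take $x_0\in\Omega$ at a small distance $d$ from $q$. Apply Lemma 13(a) with $s_0=a(x_0)$, $T=8d^2/(J-c_1)$, the axis parallel to a supporting line at $q$, and displacement $4d$ along its outer normal. The rectangles stay within $O(d)$ of $q$, and the loss of level is $(J-c_1)/2$. The profile is then positive at a point outside $\Omega$, a contradiction. ∎

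**Lemma 17.** *For a sheet over a convex open set $\Omega$, the sets $U_s=\{b<s\}$ are open and convex, with area at most $Cs$ for an absolute $C$. Suppose $U_s$ has a unique outer normal $\nu$ at $p\in\Omega\cap\partial U_s$. Then there is a sheet over $\{(x-p)\cdot\nu>0\}$ which agrees with the given sheet where both are defined.*

*Proof.* Convexity follows from Lemma 14. A planar convex set contains a rectangle of comparable area. So if $|U_s|>Cs$, then $U_s$ contains a copy of some $\mathcal R(d,s)$. Apply Lemma 13(a) to $\phi^+$ from its centre, with $s_0=0$ and $v=0$. This gives a point of $U_s$ with $\phi^+(x,s)=J$, and hence $b(x)\ge s$, which is absurd.

If $\xi\cdot\nu>0$, then $b(p-r\xi)<s\le b(p)$ for small $r>0$. By (A), $-\xi$ is not good at $(p,I(p))$. So $\xi$ is good. Now apply Lemmas 16 and 15(b). ∎

The next lemma concerns the universal cover of the punctured plane, with polar coordinates $r>0$ and $\theta\in\mathbb R$. Sheets and profiles are defined there through the local coordinate $x=r\xi_\theta$, where $\xi_\theta=(\cos\theta,\sin\theta)$.

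**Lemma 18.** *For every $N$ there is a sheet over $X=\{r\ge\rho,\ |\theta|\le N\}$ for some $\rho$.*

*Proof.* At any maximal full window the good vectors form a closed set which, with its negative, covers the circle. So it contains an arc, and Lemma 16 gives a sheet over a sector. By the area bound, a nonempty $U_s$ has boundary points inside this sector, and all but countably many have a unique normal. Lemma 17 then gives a sheet over a half-plane.

I claim that there is $\delta>0$, depending only on $M$ and $J-c_1$, such that any sheet over a half-plane continues to a half-plane whose normal is turned anticlockwise through an angle in $[\delta,\pi-\delta]$.

Take coordinates in which the half-plane is $\{x_1>0\}$, and fix a point $x^0$ in it. Let $\kappa^2=J-c_1$, and let $S$ be large. Starting from $(x^0,a(x^0))$, apply Lemma 13(a) to $\phi^-$ successively for $k=m,m-1,\dots,0$. At step $k$ take the axis in the $x_2$ direction, and
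$$T=8^{-k}S,\qquad Tv=(4^{-k}\kappa\sqrt S,0),\qquad d=T|v|/100.$$
If $m$ is large, all the rectangles lie in the half-plane. The total loss of level is at most $\kappa^2/2$, and the rectangle at step $k$ has length at most $C2^{-k}\sqrt S$. By (8) we reach a point $z$ with
$$z_1\ge\kappa\sqrt S/2,\qquad|z|\le C\sqrt S,\qquad b(z)<s:=CS.$$
For large $S$ these constants depend only on $M$ and $\kappa$.

The set $U_s$ contains $x^0$ and $z$. The area bound, applied to triangles with these two vertices, gives $|x_2|\le C\sqrt S$ on $U_s\cap\{x_1\le z_1\}$. So over $x_1^0<x_1<z_1$ the upper boundary of $U_s$ is the graph of a concave function bounded in modulus by $C\sqrt S$. It has a point of differentiability with slope at most $C$ in modulus. Lemma 17 at this point proves the claim.

Iterating gives half-planes with normal angles $\theta_k\to\infty$, whose sheets agree on consecutive intersections. Use the $k$th sheet for $\theta$ between $(\theta_{k-1}+\theta_k)/2$ and $(\theta_k+\theta_{k+1})/2$. Over any bounded range of sufficiently large angles this defines a sheet for large $r$. Finally shift $\theta$ by a multiple of $2\pi$. ∎

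### 4.5 Proof of Theorem 5

Put $c=\frac12\bigl(J-\frac1{2e}\bigr)$ and $y_0=\sqrt{2/e}$. Let $N$ be large, to be fixed below. Take a phase 1 sheet over $X$, with its profile $\phi^+$. For $|\theta|\le N-2$ let $H_\theta\subset X$ be the lift, around the angle $\theta$, of the half-plane $\{x\cdot\xi_\theta>\rho\}$.

After exchanging the phases if necessary, the following hold.

1. $\phi^+(x,s)<c$ for large $s$, uniformly for $x$ in bounded sets.
2. Over some point of each $H_\theta$ there is a phase 2 window, of level greater than $c_0$, which is later than the sheet.

In Case I both phases have sheets over $X$ if $\rho$ is large. They do not overlap, by Lemma 12(b). By semicontinuity each of the two possible orders holds on a closed set, so one sheet is later throughout $X$. Call its phase 2. Then property 2 is clear, and property 1 follows from Lemma 12(b).

In Case II, property 1 again follows from Lemma 12(b). For property 2, apply Lemma 13(a) to $\Phi^2(x,[s,s+1])$ from $(0,s_0)$, with a small velocity in the direction $\xi_\theta$. We reach a point of the half-plane in a bounded set independent of $s_0$. Now take $s_0$ large.

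*Step 1. For large $s$, each $H_\theta$ contains a point $z$ with $z\cdot\xi_\theta\ge y_0\sqrt s$ and $\phi^+(z,s)=0$.*

Let $(x_0,[s_0,s_0+h])$ be a window as in property 2, with $h\le1$. Define $\phi^*(x,s)=\Phi^2(x,[s,s+h])$ for $s\ge b(x)$, and $\phi^*=0$ otherwise. Phase 2 windows of positive level do not overlap the sheet. Among them, being later than the sheet is therefore both an open and a closed condition. Hence $\phi^*$ is a profile.

Apply Lemma 13(a) with $T=s-1-s_0$, $Tv=y_0\sqrt s\,\xi_\theta$, and a thin rectangle with axis parallel to $\partial H_\theta$. The loss of level tends to $y_0^2/4=1/(2e)<c_0$ as $s\to\infty$. We obtain a point $z$ with $z\cdot\xi_\theta\ge y_0\sqrt s$ and $\phi^*(z,s-1)>0$. Then $\phi^+(z,s)=0$ by Lemma 12(b). Finitely many starting windows serve for all $\theta$, so the threshold for $s$ is uniform.

*Step 2. For large $s$,*
$$\phi^+(x,s)<c\qquad\text{if }\rho<r\le y_0\sqrt s\text{ and }|\theta|\le N-4.\tag{10}$$

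Let $U=\{\phi^+(\cdot,s)<c\}$. Each $U\cap H_\theta$ is convex. Indeed $\phi^+$ is nonincreasing in time. So by property 1, over a segment with endpoints in $U$, the points at times at least $s$ where $\phi^+\ge c$ form a compact set away from the endpoints. This set is empty by Lemma 13(b).

By property 1 we may assume that $U$ contains all points with $r\le2\rho$. If (10) fails, let $x=(r,\theta)$ be the first point outside $U$ on some ray. Let $\xi_{\theta'}$ be an outer normal to $U\cap H_\theta$ at $x$. Since $(2\rho,\theta)\in U$, we can take $|\theta'-\theta|<\pi/2$. The point $(2\rho,(\theta+\theta')/2)$ lies in $U\cap H_\theta$, so $x\cdot\xi_{\theta'}>\sqrt2\rho$. Hence $x\in H_{\theta'}$.

Step 1 gives $z\in U\cap H_{\theta'}$ with $(z-x)\cdot\xi_{\theta'}\ge0$. By convexity the open segment from $x$ to $z$ lies in $U$. Near $x$ it also lies in $H_\theta$. This contradicts the choice of the normal, and proves (10).

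*Step 3. A radial barrier.*

Choose a smooth concave $g$ on $[y_0,\infty)$ with $g(y_0)=0$ and
$$\varepsilon\le g'(y)-(1/y-y/2)^+\le2\varepsilon.$$
Since $\int_{y_0}^{\sqrt2}(1/y-y/2)\,dy=1/(2e)$, we have $g(y)\le1/(2e)+2\varepsilon y$. For large $s_0$, on the region $\{s\ge s_0,\ r\ge y_0\sqrt s,\ |\theta|\le N-4\}$, put
$$\varphi=g(r/\sqrt s)+\frac{\varepsilon^2}2\log\frac s{s_0}+\frac{(J+1)\theta^2}{(N-4)^2}.$$
With $y=r/\sqrt s$, for every $0\le A\le\mathrm{Id}$,
$$s\bigl(|D\varphi|^2-\operatorname{tr}(AD^2\varphi)-\varphi_s\bigr)\ge g'\Bigl(g'-\frac1y+\frac y2\Bigr)-\frac{\varepsilon^2}2-\frac{C(J)}N\ge\frac{\varepsilon^2}2-\frac{C(J)}N.\tag{11}$$

By the area bound of Lemma 17 there is $x_0\in H_0$ with $b(x_0)\ge s_0$ and $|x_0|\le C\sqrt{s_0}$, where $C$ is absolute. Then $\phi^+(x_0,s_0)=J$, so this point lies in the region by (10). There
$$\phi^+-\varphi\ge2c-2C\varepsilon-C(J)/N^2.$$
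Fix $\varepsilon$ small, and then $N$ large, so that this exceeds $c$ and the right side of (11) is positive.

On the lateral boundary $\phi^+-\varphi<c$, by (10) and the angular term. At infinity $\phi^+-\varphi\to-\infty$. So there is a maximum off the lateral boundary, at which $\phi^+>0$. There (11) contradicts (9). This proves Theorem 5. ∎

## 5. Regularity of second space derivatives

### 5.1 The lower bound in Theorem 3

The remaining steps follow the scheme of [A]. Fix $J'>1/(2e)$, and let $K$ be large. Theorem 2 bounds $u_t$ in the interior. Iterating Theorem 5 then bounds $u_t$ in $P^{0,\alpha}$ with
$$\alpha=e^{-J'K}/\log R<1/K.$$
Theorem 1, applied to $F(D^2u)=u_t$ at each time, bounds $D^2u$ in $C^{0,\alpha}$ in space.

For continuity in time put $w=u(\cdot,t)-u(\cdot,t')$ and $\rho=|t-t'|^{1/2}$. On a ball of radius $\rho$ we have $\operatorname{osc}w\le C\rho^{2+\alpha}$ and $[D^2w]_\alpha\le C$. Interpolation gives $|D^2w|\le C\rho^\alpha$ and $|Dw|\le C\rho^{1+\alpha}$.

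Thus (2) holds with this $\alpha$. Since $R$ is independent of $K$,
$$\limsup_{K\to\infty}K^{-1}\log(1/\alpha_*(K))\le J'.$$

### 5.2 Proof of Theorem 4

This is the perturbation argument of Caffarelli and Wang [CC], [W]. Put $G(M,Y)=F(M,Du(Y),u(Y),Y)$ for $Y=(x,t)$. By interpolation $Du$ is Lipschitz for the parabolic distance in the interior. So $|G(M,Y)-G(M,Y_0)|\le Cr$ for $Y\in Y_0+Q_r$.

Let $E(r)$ be the uniform distance on $Y_0+Q_r$ from $u$ to the polynomials of parabolic degree two which solve $P_t=G(D^2P,Y_0)$. The solution $z$ of this frozen equation with the boundary values of $u$ satisfies $|u-z|\le Cr^3$. Choose $\alpha'\in(\alpha,\alpha_*)$, apply (2) to $z-P$, and use the Taylor polynomial of $z$. This gives
$$E(\theta r)\le C\theta^{2+\alpha'}E(r)+Cr^3\qquad(0<\theta\le1/2).$$
Fixing $\theta$ small and iterating yields $E(r)\le Cr^{2+\alpha}$ at each interior point. The theorem follows from the characterisation of $P^{2,\alpha}$ by polynomial approximation. ∎

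## 6. Sharpness of the exponent

Now take $\lambda=1$ and $\Lambda=K$ large. The operator
$$F(M)=\operatorname{tr}M+(K-1)\lambda_{\min}(M)^+$$
satisfies (1). I construct a radial self-similar solution from two solutions of Kummer's equation
$$z\omega''+(B-z)\omega'+\mu\omega=0,\qquad0<\mu\le1/2.\tag{12}$$

For $B=2$ take
$$p(z)=-1+\mu\sum_{n\ge1}\frac{(1-\mu)(2-\mu)\cdots(n-1-\mu)}{n!\,(n+1)!}z^n.$$
For $B=(K+3)/2$ take Tricomi's solution $q$, which satisfies $q\sim z^\mu$ as $z\to\infty$. With $d\pi=\Gamma(1-\mu)^{-1}s^{-\mu}(1+s)^{B+\mu-1}ds$, it is given by
$$q(z)=\int_0^\infty\bigl(z(1+s)-B\bigr)e^{-zs}\,d\pi,\qquad q'(z)=\mu\int_0^\infty e^{-zs}\,d\pi.$$
Both $p$ and $q$ have positive derivative and exactly one positive zero. These zeros depend continuously on $\mu$.

Put $z_0=K/(2e)$. As $\mu\to0$ we have $p(z_0)\to-1$ and $q(z_0)\to1$. On the other hand, the series gives
$$p(z_0)\ge-1+\frac\mu2\sum_{n\ge2}\frac{z_0^n}{(n+3)!}\ge-1+c\mu K^{-3}e^{K/(2e)}.$$
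The bound $1+s\le e^s$ gives $q(2B)\le2B$. Integrating only over $e-1\le s\le e-1+1/K$ gives $q'\ge c\mu K^{-1}e^{K/(2e)}$ on $[z_0,z_0+1]$. Hence $p(z_0)>0>q(z_0)$ when $\mu=\mu_0:=CK^3e^{-K/(2e)}$, with $C$ large. So for some $\mu\in(0,\mu_0)$ the two zeros coincide, at $z_*$ say.

Let $\omega=p$ on $[0,z_*]$. On $[z_*,\infty)$ let $\omega$ be the positive multiple of $q$ which makes $\omega$ continuously differentiable. Define $V$ by
$$(1+\mu)V=z\omega-z\omega'-\omega-\tfrac12(K-1)\omega^+.\tag{13}$$
Then $V$ is continuous, and (12) gives $V'=\omega$ on both sides of $z_*$. So $V$ is $C^2$. For $t<0$ put
$$u(x,t)=|t|^{1+\mu}V(z),\qquad z=\frac{|x|^2}{4|t|}.$$
The eigenvalues of $D^2u$ are $|t|^\mu\omega/2$ and $|t|^\mu(\omega/2+z\omega')$, and the first is the smaller. Also $u_t=|t|^\mu(z\omega-(1+\mu)V)$. Thus (13) is exactly the equation $u_t=F(D^2u)$.

Since $V$ is asymptotic to a multiple of $z^{1+\mu}$, the solution extends continuously to $Q_1$. But
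$$D^2u(0,t)=-\tfrac12|t|^\mu\,\mathrm{Id},$$
so $u\notin P^{2,\alpha}(Q_{1/2})$ for any $\alpha>2\mu$. Hence $\alpha_*(K)\le2\mu_0$, which completes the proof of Theorem 3. ∎

The bound persists for smooth data. Mollifying $F$ and solving with the boundary values of $u$ gives solutions which are smooth in the interior and converge uniformly to $u$.
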